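\documentclass[reqno]{amsart}
\usepackage[hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}[lem]
\newtheorem{thmAB}{Theorem}
\renewcommand{\thethmAB}{\Alph{thmAB}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}

\newenvironment{thmenumerate}{\begin{enumerate}[leftmargin=14mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tn}{\mathsf{n}}
\newcommand{\ti}{\mathsf{i}}
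\newcommand{\tr}{\mathsf{r}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmm}{{\dashv}}
\numberwithin{equation}{section}

\begin{document}

\title[Howson property and finitely generated intersection problem]{Howson property and finitely generated intersection problem for commutative semigroups, free products and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finitely generated intersection problem for a semigroup asks whether two given finitely generated subsemigroups have a finitely generated intersection. Cho, Miller and Ru\v{s}kuc (2026) solved it for the monogenic free inverse semigroup, and asked whether it is decidable for free groups and for commutative semigroups. We prove that it is decidable in both cases, and more generally for every monoid built from finitely generated commutative monoids by free products and finite extensions of groups. For non-abelian free groups it is PSPACE-complete. In contrast, it is undecidable for $F_2\times\Z$. It follows that the problem is decidable for an Artin group, or for the corresponding Artin monoid, precisely when the group is a free product of free abelian groups. We also determine which commutative semigroups have the Howson property.
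\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

This paper is concerned with two questions about a semigroup $U$. \emph{Must two finitely generated subsemigroups of $U$ have a finitely generated intersection?} If not, \emph{can an algorithm tell the pairs that do from the pairs that do not?}

When the first answer is yes, $U$ has the \emph{semigroup Howson property}. The name comes from Howson's theorem \cite{Howson} that free groups have the corresponding property for subgroups, which we call the \emph{group Howson property}. The group version is preserved by free products \cite{Baumslag}, and fails for $F_2\times\Z$, where $F_2$ is the free group of rank two \cite{Moldavanskii}. The semigroup version is much rarer. It fails for the free semigroup of rank two, hence for $F_2$, and even for some commutative semigroups; see \cite[Sections 1 and 8]{CMR}. So the second question has content for the most basic examples. It was formalised by Cho, Miller and Ru\v{s}kuc \cite{CMR}.
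\medskip

\noindent
\textbf{Finitely Generated Intersection Problem (FGIP) for $U$:} Given finite sets $X,Y\subseteq U$, decide whether the subsemigroup $\langle X\rangle\cap\langle Y\rangle$ is finitely generated.
\medskip

For us the FGIP always refers to subsemigroups, also when $U$ is a group or an inverse semigroup. Using submonoids instead gives the same problem.

\begin{thm}[\cite{CMR}]
\label{thm:CMR}
The free one is the only monogenic inverse semigroup without the semigroup Howson property, and its FGIP is decidable. \qed
\end{thm}

The authors of \cite{CMR} ask whether the FGIP is decidable for free groups, a question they attribute to Kudryavtseva \cite[Question 8.5]{CMR}. They also ask which commutative semigroups have the Howson property, and whether the FGIP is decidable for the others \cite[Question 8.7]{CMR}. We answer these questions, beginning with the structural one.

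\begin{thmAB}
\label{thmA}
The following are equivalent for a commutative semigroup $U$:
\begin{thmenumerate}
\item\label{it:A1} $U$ has the semigroup Howson property;
\item\label{it:A2} $\langle a,c\rangle\cap\langle b,c\rangle$ is finitely generated for all $a,b,c\in U$;
\item\label{it:A3} whenever $a,b,c\in U$ satisfy $ca=cb$, either $a^k=b^l$ for some $k,l\geq 1$, or $ca^n=c^ia^j$ for some $i\geq 1$ and $j,n\geq 0$ with $(i,j)\neq(1,n)$.
\end{thmenumerate}
\end{thmAB}

Both decidability questions are special cases of our central result. Let $\fC$ be the smallest class of monoids that contains all finitely generated commutative monoids, is closed under free products, and contains every group having a finite index subgroup in $\fC$. Among its members are all finitely generated virtually free groups and virtually abelian groups.

\begin{thmAB}
\label{thmB}
The FGIP is decidable for every $U\in\fC$. In fact, there is an algorithm which decides whether a given rational submonoid of $U$ is finitely generated, and if so finds a finite generating set.
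\end{thmAB}

For free groups we obtain the exact complexity.

\begin{thmAB}
\label{thmC}
The FGIP for a free group or a free semigroup of finite rank at least two is \textup{PSPACE}-complete.
\end{thmAB}

Direct products cannot be added to the definition of $\fC$: we show that the FGIP is undecidable for $\{a,b\}^\ast\times\N_0$, and hence for $F_2\times\Z$. This happens although $F_2\times\Z$ has decidable rational subset membership problem \cite{LohreySteinberg}, and the analogue of the FGIP for its subgroups is decidable \cite{DelgadoVentura}. Combined with Theorem~\ref{thmB}, it settles the FGIP for all Artin groups and Artin monoids. These include the braid groups and the free partially commutative groups and monoids.

\begin{thmAB}
\label{thmD}
The following are equivalent for a finitely generated Artin group $G$ with Artin monoid $G^+$:
\begin{thmenumerate}
\item\label{it:D1} the FGIP for $G$ is decidable;
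\item\label{it:D2} the FGIP for $G^+$ is decidable;
\item\label{it:D3} $G$ has the group Howson property;
\item\label{it:D4} $G$ is a free product of free abelian groups.
\end{thmenumerate}
\end{thmAB}

For free semigroups the FGIP is solved by counting the indecomposable elements of the intersection \cite[Section 8]{CMR}. Submonoids of free groups need not be generated by their indecomposable elements. For instance, the rational submonoid of $F_2$ generated by $b$ and all $ab^n$ ($n\in\Z$) is not finitely generated, yet $b$ is its only indecomposable element. We treat finite generation instead as a boundedness problem for automata with a counter.

Over free monoids such boundedness problems are decidable, by work of Hashiguchi \cite{Hashiguchi} and Kirsten \cite{Kirsten05}. Bala \cite{Bala} and Kirsten \cite{Kirsten04} used counters with resets to solve the finite substitution problem for regular languages, and our reduction follows their idea. The closest work on free groups is that of d'Alessandro and Sakarovitch \cite{dAS}, who decided the finite power property by means of Hashiguchi's theorem; see also \cite{Kunc}. The rational subsets of the monoids in $\fC$ are known to form effective Boolean algebras \cite{ES,Sakarovitch,Grunschlag,LohreySenizergues}. Our contribution is to decide boundedness over these monoids. In the commutative case we use Presburger arithmetic with one multiplicative parameter. For free products we show that a syllable may be replaced by a finite record of the transitions it can perform cheaply. For free partially commutative monoids, the dividing line in Theorem~\ref{thmD} turns out to be the one known for equality of rational subsets \cite{AH}.

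Section~\ref{sec:Prelim} collects background, and Theorem~\ref{thmA} is proved in Section~\ref{sec:Howson}. Cost automata are introduced in Section~\ref{sec:Cost} and used in Section~\ref{sec:FGIP} to prove Theorem~\ref{thmB}. Section~\ref{sec:Lower} contains the lower bounds, and Section~\ref{sec:Groups} completes the proofs of Theorems~\ref{thmC} and~\ref{thmD}. Some further consequences and questions are in Section~\ref{sec:Remarks}.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{General notation}
We write $\N$ and $\N_0$ for the additive semigroups of positive and non-negative integers, and $[n]$ for $\{1,\dots,n\}$. The subsemigroup and submonoid generated by $X$ are $\langle X\rangle$ and $X^\ast$. The empty set counts as a finitely generated subsemigroup. By $U^1$ we mean $U$ with a new identity adjoined. Free products are taken in the category of monoids. In algorithms the ambient monoid is fixed, and its elements are given as words over a finite set of non-identity generators.

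A subsemigroup $P$ of a monoid is finitely generated if and only if the monoid $P\cup\{1\}$ is, and $(\langle X\rangle\cap\langle Y\rangle)\cup\{1\}=X^\ast\cap Y^\ast$. Thus the FGIP amounts to deciding whether $X^\ast\cap Y^\ast$ is a finitely generated monoid. A semigroup $U$ is handled by passing to $U^1$.

\subsection{Rational subsets}
An \emph{automaton} over a monoid $U$ is a finite directed graph with edges labelled by elements of $U$, and with distinguished sets of initial and final states. Parallel edges are allowed. The \emph{label} of a path is the product of the labels of its edges. A path is \emph{successful} if it leads from an initial to a final state, and the automaton \emph{accepts} the labels of its successful paths.

The sets accepted by automata are the \emph{rational} subsets of $U$, and they are always given by automata. They include the finite sets and are effectively closed under union, product and star. Emptiness of a rational set is decidable, being a reachability question in a finite graph.

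\subsection{Semilinear sets}
A subset of $\N_0^d$ is \emph{linear} if it has the form $b+\N_0g_1+\dots+\N_0g_m$, and \emph{semilinear} if it is a finite union of linear sets. It is \emph{definable} if it is first-order definable in $(\Z;0,1,+,\leq)$.

\begin{thm}[\cite{GS,ES}]
\label{thm:semilinear}
The rational, the semilinear and the definable subsets of $\N_0^d$ coincide, and one can pass effectively between the three descriptions. \qed
\end{thm}

\begin{thm}[\cite{ES}]
\label{thm:congruence}
Every congruence on $\N_0^d$ is a semilinear subset of $\N_0^{2d}$. \qed
\end{thm}

A \emph{one-parametric} formula is a first-order formula over $(\Z;0,1,+,\leq)$ which may also use the function $x\mapsto tx$. Here $t$ is a single integer parameter, which is never quantified.

\begin{thm}[{\cite[Theorems 1 and 2]{MS}; see also \cite{BGW}}]
\label{thm:parametric}
It is decidable whether a given one-parametric sentence is true for at least one value of $t$. \qed
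\end{thm}

\section{Commutative semigroups with the Howson property}
\label{sec:Howson}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication \ref{it:A1} $\Rightarrow$ \ref{it:A2} is trivial.

\ref{it:A2} $\Rightarrow$ \ref{it:A3}. Suppose that $ca=cb$ and that neither alternative holds. The elements $ca^n=cb^n$ ($n\in\N_0$) belong to $P:=\langle a,c\rangle\cap\langle b,c\rangle$, and they are distinct because the second alternative fails with $i=1$.

No power $a^k$ with $k\geq1$ lies in $P$. Otherwise $a^k=c^ib^l$, where $i\geq 1$ since the first alternative fails, and then $ca^k=c^{i+1}a^l$, a contradiction. So every element of $P$ can be written as $c^ia^j$ with $i\geq1$, and every element of $P^2$ can be so written with $i\geq2$. Hence the infinitely many elements $ca^n$ lie in $P\setminus P^2$, and $P$ is not finitely generated.

\ref{it:A3} $\Rightarrow$ \ref{it:A1}. Let $S$ and $T$ be subsemigroups with $r$ and $s$ generators, and put $P:=S\cap T$. Let $\varphi\colon\N_0^r\to U^1$ and $\psi\colon\N_0^s\to U^1$ be the monoid homomorphisms determined by these generators. Apply Theorem~\ref{thm:congruence} to the kernel of $(u,v)\mapsto\varphi(u)\psi(v)$. It shows that
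\[
\{(u,v): u\neq0,\ v\neq0,\ \varphi(u)=\psi(v)\}
\]
is definable, and hence a finite union of linear sets.

Each of these linear sets yields elements $c\in P$, $a_1,\dots,a_m\in S\cup\{1\}$ and $b_1,\dots,b_m\in T\cup\{1\}$ with $ca_h=cb_h$ for all $h$. If $a_h=1$ or $b_h=1$ then $ca_h=c$, and we discard the index $h$. The set
\[
Q:=\{c^ea_1^{n_1}\cdots a_m^{n_m}: e\geq1,\ n_1,\dots,n_m\geq0\}
\]
is contained in $P$, since each $a_h$ may be replaced by $b_h$. Moreover, $P$ is the union of the finitely many sets $Q$ obtained in this way. It therefore suffices to place $Q$ inside a finitely generated subsemigroup of $P$.

By \ref{it:A3}, for each $h$ we can fix a relation of one of three kinds:
\begin{enumerate}[label=(\arabic*)]
\item $a_h^k=b_h^l$ with $k,l\geq1$;
\item $ca_h^n=c^ia_h^j$ with $i\geq1$ and $j<n$;
\item $ca_h^n=c^ia_h^j$ with $i\geq2$ and $j\geq n$.
\end{enumerate}
(A relation with $i=1$ and $j>n$ is of kind (2) when read backwards.) Let $N$ exceed all exponents in these relations. Let $Z\subseteq P$ be the finite set consisting of the powers $a_h^k$ from the relations of kind (1), and of all $ca_1^{r_1}\cdots a_m^{r_m}$ with $0\leq r_h\leq N$. Note that $c\in Z$.

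Take $w=c^ea_1^{n_1}\cdots a_m^{n_m}\in Q$. By applying the relations of kind (2), we may assume that $n_h<N$ for all $h$ of that kind. If also $n_h<N$ for all $h$ of kind (3), then $w\in\langle Z\rangle$, as we see by splitting off $c^{e-1}$ and powers of the elements $a_h^k$.

Otherwise $n_h\geq N$ for some $h$ of kind (3), and the corresponding relation can be applied any number $t$ of times. Afterwards the exponent of $c$ exceeds $t$, that of $a_h$ is at most $n_h+t(N-1)$, and the others are unchanged. For large $t$, each of $a_1,\dots,a_m$ thus has exponent at most $N$ times that of $c$. Distributing them among the copies of $c$ gives $w\in\langle Z\rangle$.
\end{proof}

\section{Preliminaries II: cost automata}
\label{sec:Cost}

A \emph{cost automaton} over $U$ is an automaton in which each edge has one of three \emph{types}, ordered as $\tn<\ti<\tr$. Edges of these types are called \emph{neutral edges}, \emph{increments} and \emph{resets}, respectively. An ordinary automaton is regarded as having only neutral edges. The \emph{type} of a path is the largest type of its edges, or $\tn$ if it is empty.

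The \emph{cost} of a word over $\{\tn,\ti,\tr\}$ is the largest number of occurrences of $\ti$ in a factor not containing $\tr$. The cost $\kappa(\pi)$ of a path $\pi$ is the cost of its sequence of edge types. The \emph{cost function} of a cost automaton $\cA$ is
\[
\kappa_\cA(u):=\min\{\kappa(\pi):\pi\text{ is a successful path with label }u\}\qquad(u\in U),
\]
where $\min\emptyset=\infty$. A function which takes the value $\infty$ on a set is regarded as unbounded on that set.

\begin{thm}[\cite{Kirsten05}; see also \cite{Bojanczyk}]
\label{thm:Kirsten}
Given a cost automaton over a free monoid, with edges labelled by letters, one can decide in polynomial space whether its cost function is bounded on the language it accepts. \qed
\end{thm}

Such automata are a special case of the nested distance desert automata of \cite{Kirsten05}. Boundedness on any given regular language $L$ is decidable as well: check that every word of $L$ is accepted, and then take the product with an automaton for $L$.

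\begin{lem}
\label{lem:cost}
Let $\pi=\pi_1\cdots\pi_k$ be a path, where $k\geq1$, and let $\tau_j$ be the type of $\pi_j$. If $m$ is the cost of $\tau_1\cdots\tau_k$ and $N=\max_j\kappa(\pi_j)$, then
\[
\max(m,N)\leq\kappa(\pi)\leq(m+2)N.
\]
\end{lem}

\begin{proof}
Clearly $N\leq\kappa(\pi)$. If $\tau_a\cdots\tau_b$ does not contain $\tr$, then $\pi_a\cdots\pi_b$ has no reset and has at least one increment for each occurrence of $\ti$. Hence $m\leq\kappa(\pi)$. A reset-free subpath of $\pi$ consists of consecutive whole pieces $\pi_j$, at most $m$ of which contain an increment, and of parts of at most two further pieces. Each of these contributes at most $N$ increments.
\end{proof}

Call two cost automata \emph{equivalent} if their cost functions are bounded on the same subsets of $U$. Considering singletons shows that they then accept the same set. A \emph{shortcut} for a path is an edge with the same endpoints, label and type. Lemma~\ref{lem:cost} has two consequences:
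\begin{itemize}[leftmargin=8mm]
\item replacing a subpath by a shortcut does not increase the cost of a path;
\item adding a shortcut for a fixed path $\rho$ produces an equivalent automaton.
\end{itemize}
For the second, note that substituting $\rho$ for every occurrence of the new edge turns a path of cost $m$ into one of cost at most $(m+2)\max(1,\kappa(\rho))$.

We may also \emph{subdivide} an edge labelled $uv$ into an edge of the same type labelled $u$, followed by a neutral edge labelled $v$. This leaves the cost function unchanged, so we can always arrange that every label is a generator or $1$.

\section{Deciding the finitely generated intersection problem}
\label{sec:FGIP}

In this section we prove Theorem~\ref{thmB}. The induction on the construction of $U$ uses the following property.

\begin{defn}
\label{defn:tame}
A finitely generated monoid $U$ is \emph{tame} if:
\begin{enumerate}[leftmargin=14mm,label=\textup{(T\arabic*)}]
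\item\label{T1} given a rational set $K\subseteq U$, one can compute an automaton accepting $U\setminus K$;
\item\label{T2} given a rational set $K\subseteq U$ and a cost automaton $\cA$ over $U$, one can decide whether $\kappa_\cA$ is bounded on $K$.
\end{enumerate}
\end{defn}

Under \ref{T1}, rational sets are effectively closed under all Boolean operations. As emptiness is decidable, so are inclusion and membership.

\subsection{Finite generation}

\begin{lem}
\label{lem:fg}
From an automaton $\cB$ accepting a submonoid $M$ of a monoid $U$, one can construct in polynomial time a cost automaton $\cA$ accepting $M$, such that $M$ is finitely generated if and only if $\kappa_\cA$ is bounded on $M$.
\end{lem}

\begin{proof}
Make every edge of $\cB$ an increment. Add a new state $o$, together with resets labelled $1$ from $o$ to each initial state and from each final state to $o$. Let $o$ be the only initial and the only final state of $\cA$.

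Let $M_n$ be the finite set of labels of successful paths of length at most $n$ in $\cB$. Then $\kappa_\cA(u)\leq n$ if and only if $u\in M_n^\ast$. Since $M$ is the ascending union of the finitely generated monoids $M_n^\ast$, it is finitely generated if and only if it equals one of them.
\end{proof}

\begin{prop}
\label{prop:tameFGIP}
Every tame monoid satisfies the conclusions of Theorem~\ref{thmB}.
\end{prop}

\begin{proof}
Finite generation of a rational submonoid $M$ is decidable by Lemma~\ref{lem:fg} and \ref{T2}. If it holds, a generating set is found by testing $M\subseteq M_n^\ast$ for $n=1,2,\dots$. For finite $X$ and $Y$, the submonoid $X^\ast\cap Y^\ast$ is effectively rational by \ref{T1}.
\end{proof}

\subsection{Commutative monoids}

\begin{prop}
\label{prop:comm}
Every finitely generated commutative monoid $U$ is tame.
\end{prop}

\begin{proof}
Fix a surjective homomorphism $\eta\colon\N_0^d\to U$. Its kernel $\theta$ is definable by Theorems~\ref{thm:semilinear} and~\ref{thm:congruence}. Given a rational set $K\subseteq U$, lift the labels of its automaton to $\N_0^d$. This yields a definable set $K'$ with $\eta(K')=K$. The set of vectors not $\theta$-related to any element of $K'$ is definable, hence effectively rational, and its image is $U\setminus K$. This proves \ref{T1}.

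For \ref{T2}, lift the labels of $\cA$ to $\N_0^d$ as well. Let $R$ be the set of resets, and let $\ell_e$ be the label of $e\in R$. For states $p,q$, let $Z_{p,q}\subseteq\N_0^d\times\N_0$ be the set of pairs (label, number of increments) of reset-free paths from $p$ to $q$. This set is rational, so it is effectively a finite union of linear sets. List all the linear sets that occur as
\[
\Lambda_j=(b_j,\beta_j)+\sum_l\N_0\,(g_{jl},\gamma_{jl})\ \subseteq\ Z_{p_j,q_j}\qquad(j\in J).
\]

Form a graph on the states of $\cA$ whose edges are the resets and, for each $j\in J$, an edge $j$ from $p_j$ to $q_j$. An \emph{outline} is a path in this graph from an initial to a final state in which no two edges from $J$ are consecutive. The outlines form a regular language over $R\cup J$. Therefore the set $\Omega\subseteq\N_0^R\times\N_0^J$ of their vectors of edge multiplicities is effectively definable.

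For $t\in\N_0$, let $V_t$ be the set of all vectors
\begin{equation}
\label{eq:Vt}
\sum_{e\in R}r_e\ell_e+\sum_{j\in J}\Bigl(s_jb_j+\sum_lk_{jl}g_{jl}\Bigr),
\end{equation}
where $((r_e),(s_j))\in\Omega$ and the numbers $k_{jl}\in\N_0$ satisfy
\begin{equation}
\label{eq:constraints}
k_{jl}=0\ \text{ if } s_j=0,\qquad\qquad k_{jl}\leq ts_j\ \text{ if }\gamma_{jl}>0.
\end{equation}

\begin{claim}
\label{cl:Vt}
The label of a successful path of cost at most $t$ lies in $V_t$. Every element of $V_t$ labels a successful path of cost at most $\max_j(\beta_j+t\sum_l\gamma_{jl})$.
\end{claim}

\begin{proof}
Cut a successful path of cost at most $t$ at its resets. Express the pair belonging to each reset-free segment as an element of some $\Lambda_j$ with the same endpoints. This gives an outline. In each expression, a vector $(g_{jl},\gamma_{jl})$ with $\gamma_{jl}>0$ is used at most $t$ times. Summing over the segments gives \eqref{eq:Vt} and \eqref{eq:constraints}.

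Conversely, given \eqref{eq:Vt}, choose an outline with the prescribed multiplicities. By \eqref{eq:constraints}, the $k_{jl}$ copies of $(g_{jl},\gamma_{jl})$ can be shared among the $s_j$ occurrences of $j$, with at most $t$ going to each when $\gamma_{jl}>0$. Each occurrence of $j$ now determines an element of $\Lambda_j$. Replace it by a reset-free path realising this element. These paths are separated by resets, so the cost obeys the stated bound.
\end{proof}

By Claim~\ref{cl:Vt}, $\kappa_\cA$ is bounded on $K$ if and only if
\[
t\geq0\ \wedge\ \forall y\,\bigl(y\in K'\rightarrow\exists x\,(x\in V_t\wedge x\mathrel{\theta}y)\bigr)
\]
holds for some $t$. The only non-linear terms are the products $ts_j$, so this is a one-parametric sentence, and Theorem~\ref{thm:parametric} applies.
\end{proof}

\subsection{Free products}

Throughout this subsection $U_1$ and $U_2$ are tame and $W:=U_1\ast U_2$. Every $w\in W\setminus\{1\}$ has a unique \emph{normal form} $u_1\cdots u_k$. Its \emph{syllables} $u_j$ lie in $(U_1\cup U_2)\setminus\{1\}$ and alternate between the two factors. The first step is a version with costs of Benois' saturation procedure \cite{Benois}.

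Let $\cA$ be a cost automaton over $W$ with labels in $U_1\cup U_2$. A path is \emph{pure} if all its edge labels lie in one factor. We call $\cA$ \emph{saturated} if every pure path with label $1$, including every empty path, has a shortcut.

Let $\Delta$ be the set of triples $\delta=(p,\tau,q)$, where $p,q$ are states and $\tau$ is a type. For $\delta\in\Delta$ and $i\in\{1,2\}$ we build a cost automaton $\cA^i_\delta$ over $U_i$ as follows. Keep only the edges with labels in $U_i$, and record in the state the type of the path read so far. Start at $(p,\tn)$ and finish at $(q,\tau)$. The successful paths of $\cA_\delta^i$ correspond, preserving labels and costs, to the paths of $\cA$ from $p$ to $q$ of type $\tau$ with all edge labels in $U_i$.

\begin{lem}
\label{lem:saturate}
From a cost automaton over $W$ one can compute an equivalent saturated one.
\end{lem}

\begin{proof}
Subdivide the edges so that all labels are generators or $1$. As long as some $\cA^i_{(p,\tau,q)}$ accepts $1$ and there is no edge of type $\tau$ labelled $1$ from $p$ to $q$, add such an edge to $\cA$. The test is effective by \ref{T1} for $U_i$. Each new edge is a shortcut, and at most $|\Delta|$ are added.
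\end{proof}

\begin{lem}
\label{lem:straight}
Let $\pi$ be a path with label $w$ in a saturated cost automaton.
\begin{thmenumerate}
\item If $w=1$, there is an edge labelled $1$ with the same endpoints as $\pi$.
\item If $w\neq1$ has normal form $u_1\cdots u_k$, there is a path $\pi_1\cdots\pi_k$ with the same endpoints as $\pi$ and cost at most $\kappa(\pi)$, in which each $\pi_j$ is pure and has label $u_j$.
\end{thmenumerate}
\end{lem}

\begin{proof}
Consider the paths with the same endpoints and label as $\pi$ and with cost at most $\kappa(\pi)$. Choose one, together with a factorisation $\pi_1\cdots\pi_l$ into pure paths, so that $l\geq1$ is least possible. If $l=1$, both assertions are immediate.

Suppose $l\geq2$. No $\pi_j$ has label $1$, for we could replace it by a shortcut and absorb this edge into a neighbouring piece. No two consecutive pieces have labels in the same factor, for we could merge them. So the labels of the $\pi_j$ form a normal form. Hence $w\neq1$ and (ii) holds.
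\end{proof}

\begin{prop}
\label{prop:free}
The free product $W$ is tame.
\end{prop}

\begin{proof}
Let $K\subseteq W$ be accepted by a saturated automaton $\cB$. For states $p,q$ of $\cB$, let $K^i_{p,q}$ be the rational subset of $U_i$ consisting of the labels of those paths from $p$ to $q$ whose edge labels all lie in $U_i$. Partition $U_i\setminus\{1\}$ according to membership in these finitely many sets. Call the non-empty classes \emph{blocks}, and let $\Sigma$ be the set of blocks of both factors. By \ref{T1} for the factors, the blocks are rational and can be computed.

The \emph{pattern} of an element with normal form $u_1\cdots u_k$ is the word $B_1\cdots B_k$ over $\Sigma$ with $u_j\in B_j$. The patterns are exactly the non-empty words alternating between blocks of $U_1$ and of $U_2$. Let $L$ be the set of patterns $B_1\cdots B_k$ for which there are states $p_0,\dots,p_k$ of $\cB$, with $p_0$ initial and $p_k$ final, such that $B_j\subseteq K^1_{p_{j-1},p_j}\cup K^2_{p_{j-1},p_j}$ for all $j$. This is a computable regular language, and Lemma~\ref{lem:straight} gives
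\begin{equation}
\label{eq:pattern}
w\in K\iff\text{the pattern of $w$ lies in }L\qquad(w\neq1).
\end{equation}

The same lemma decides whether $1\in K$. Take an automaton over $\Sigma$ for the patterns outside $L$, and substitute for each edge labelled $B$ an automaton accepting $B$. By \eqref{eq:pattern}, the result accepts $W\setminus(K\cup\{1\})$. This proves \ref{T1}.

For \ref{T2}, let $\cA$ be a cost automaton, which we may assume saturated. By \ref{T1} we can test whether $\cA$ accepts every element of $K$. If it does not, $\kappa_\cA$ is unbounded on $K$. If it does, we only need to decide boundedness on $K\setminus\{1\}$.

For $\delta\in\Delta$ and $u\in U_i\setminus\{1\}$, write $\kappa_\delta(u):=\kappa_{\cA^i_\delta}(u)$. Call a pair $(B,P)$, with $B\in\Sigma$ and $P\subseteq\Delta$, \emph{admissible} if
\[
\text{for every $m\in\N$ there is $u\in B$ such that $\kappa_\delta(u)>m$ for all $\delta\in\Delta\setminus P$.}
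\]
If $B\subseteq U_i$, this says that the cost function of the disjoint union of the automata $\cA^i_\delta$ ($\delta\notin P$) is unbounded on $B$. So the finite set $\Gamma$ of admissible pairs is computable, by \ref{T2} for the factors.

Define a cost automaton $\cD$ over the free monoid $\Gamma^\ast$. It has the same states, initial states and final states as $\cA$. It has an edge of type $\tau$ from $p$ to $q$ labelled $(B,P)\in\Gamma$ whenever $(p,\tau,q)\in P$. Let $L'\subseteq\Gamma^\ast$ be the regular language of all words $(B_1,P_1)\cdots(B_k,P_k)$ with $B_1\cdots B_k\in L$.

\begin{claim}
\label{cl:transfer}
The function $\kappa_\cA$ is bounded on $K\setminus\{1\}$ if and only if $\kappa_\cD$ is bounded on $L'$.
\end{claim}

\begin{proof}
($\Rightarrow$) Suppose $\kappa_\cA\leq m$ on $K\setminus\{1\}$, and let $v=(B_1,P_1)\cdots(B_k,P_k)\in L'$. By admissibility there are $u_j\in B_j$ with $\kappa_\delta(u_j)>m$ for all $\delta\notin P_j$. Then $u_1\cdots u_k$ is a normal form, and it lies in $K$ by \eqref{eq:pattern}. Lemma~\ref{lem:straight} provides a successful path $\pi_1\cdots\pi_k$ of cost at most $m$ in $\cA$, where $\pi_j$ is pure with label $u_j$.

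Let $\delta_j$ record the endpoints and type of $\pi_j$. Then $\kappa_{\delta_j}(u_j)\leq\kappa(\pi_j)\leq m$, which forces $\delta_j\in P_j$. So $\delta_1,\dots,\delta_k$ describe a successful path of $\cD$ with label $v$. Its cost is at most $m$ by Lemma~\ref{lem:cost}.

($\Leftarrow$) There are finitely many non-admissible pairs. So there is $N\in\N$ such that, for each such pair $(B,P)$ and each $u\in B$, some $\delta\notin P$ has $\kappa_\delta(u)\leq N$. For $u$ in a block $B$, put
\[
P(u):=\{\delta\in\Delta:\kappa_\delta(u)\leq N\}.
\]
By the choice of $N$, the pair $(B,P(u))$ is admissible.

Suppose $\kappa_\cD\leq m$ on $L'$. Let $w\in K\setminus\{1\}$ have normal form $u_1\cdots u_k$ and pattern $B_1\cdots B_k$. The word $(B_1,P(u_1))\cdots(B_k,P(u_k))$ lies in $L'$, so it labels a successful path of cost at most $m$ in $\cD$. By the definition of $P(u_j)$, the $j$th edge can be replaced by a path of $\cA$ with the same endpoints and type, with label $u_j$, and of cost at most $N$. Lemma~\ref{lem:cost} gives $\kappa_\cA(w)\leq(m+2)N$.
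\end{proof}

Now \ref{T2} follows from Claim~\ref{cl:transfer} and Theorem~\ref{thm:Kirsten}.
\end{proof}

\subsection{Finite extensions}

\begin{prop}
\label{prop:index}
A group $G$ with a tame subgroup $H$ of finite index is tame.
\end{prop}

\begin{proof}
Let $g_1=1,g_2,\dots,g_m$ represent the right cosets of $H$. Let $\cA$ be a cost automaton over $G$ with state set $Q$, labelled by generators and $1$. For $j\in[m]$, define a cost automaton $\cA_j$ over $H$ with state set $Q\times[m]$. For each edge from $p$ to $q$ labelled $u$ and each $a\in[m]$, it has an edge of the same type from $(p,a)$ to $(q,b)$ labelled $g_aug_b^{-1}$, where $Hg_au=Hg_b$. These labels come from a fixed finite table. The initial states are the $(p,1)$ with $p$ initial, and the final states are the $(q,j)$ with $q$ final.

Successful paths of $\cA_j$ with label $h$ correspond to successful paths of $\cA$ with label $hg_j$, so $\kappa_{\cA_j}(h)=\kappa_\cA(hg_j)$. The same construction shows that, for rational $K\subseteq G$, the sets $K_j:=H\cap Kg_j^{-1}$ are effectively rational in $H$. Finally, $G\setminus K=\bigcup_j(H\setminus K_j)g_j$, and $\kappa_\cA$ is bounded on $K$ if and only if each $\kappa_{\cA_j}$ is bounded on $K_j$.
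\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Every member of $\fC$ is tame by Propositions~\ref{prop:comm}, \ref{prop:free} and~\ref{prop:index}. Apply Proposition~\ref{prop:tameFGIP}.
\end{proof}

\section{Undecidability and hardness}
\label{sec:Lower}

Both of our lower bounds come from one construction. Let $C$ be either $\{0\}$ or $\N_0$, and let $A$ be a finite alphabet. An automaton over $A^\ast\times C$ is \emph{real-time} if all its labels lie in $A\times C$.

\begin{thm}[\cite{Ibarra,MeyerStockmeyer}]
\label{thm:inclusion}
Consider the problem of deciding, given $A$ and two real-time automata over $A^\ast\times C$, whether the set accepted by the first is contained in the set accepted by the second. It is undecidable for $C=\N_0$, and \textup{PSPACE}-hard for $C=\{0\}$. \qed
\end{thm}

The first assertion follows from Ibarra's theorem that equivalence of nondeterministic generalised sequential machines with unary output is undecidable. The second concerns ordinary nondeterministic finite automata.

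We will encode the states of an automaton in the generators of a submonoid. This general device is familiar from membership problems; see for example \cite{LohreySteinberg}. Here a state is recorded by the position at which a fixed word is cut.

\begin{prop}
\label{prop:encode}
Let $\cK$ and $\cL$ be real-time automata accepting $K,L\subseteq A^\ast\times C$. One can construct in polynomial time finite subsets $X,Y$ of $\{a,b\}^\ast\times C$ such that $X^\ast\cap Y^\ast$ is finitely generated if and only if $K\setminus L$ is finite.
\end{prop}

\begin{proof}
Number the states of $\cK$ by $1,\dots,k$ and those of $\cL$ by $k+1,\dots,m$. Let $D$ consist of $A$ and new letters $\lm,\rmm,x_0,\dots,x_m$. We work in $D^\ast\times C$. This suffices, since sending the $i$th letter of $D$ to $a^ib$ embeds $D^\ast$ in $\{a,b\}^\ast$. Put
\[
s:=x_0x_1\cdots x_m,\qquad\alpha_q:=x_0\cdots x_{q-1},\qquad\beta_q:=x_q\cdots x_m\qquad(q\in[m]),
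\]
so that $s=\alpha_q\beta_q$. Encode $u=(a_1\cdots a_n,c)\in A^\ast\times C$ as
\[
\widehat u:=(\lm\,sa_1sa_2\cdots sa_ns\,\rmm,\ c).
\]
This encoding is injective.

Let $X_\cK$ consist of the elements
\begin{itemize}[leftmargin=8mm]
\item $(\lm\alpha_q,0)$ for each initial state $q$ of $\cK$;
\item $(\beta_py\alpha_q,c)$ for each edge of $\cK$ from $p$ to $q$ with label $(y,c)$;
\item $(\beta_q\rmm,0)$ for each final state $q$ of $\cK$.
\end{itemize}
Define $X_\cL$ in the same way, and let $X:=X_\cK\cup X_\cL$. In a product of elements of $X$, call two consecutive factors \emph{linked} if the first ends with $\alpha_q$ and the second begins with $\beta_q$, for the same $q$. Equivalently, the letters on either side of their boundary are $x_{q-1}$ and $x_q$. The products over $X_\cK$ that begin with $\lm$, end with $\rmm$, and have all consecutive factors linked correspond to the successful paths of $\cK$. Their values are exactly the elements of $\widehat K$. The same holds for $\cL$.

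Let
\[
Y_0:=\{x_0x_1\cdots x_k\}\cup\bigl(D\setminus\{x_0,\dots,x_k\}\bigr),
\]
and let $Y$ consist of $Y_0\times\{0\}$ and, if $C=\N_0$, the generator of $C$. Then $Y^\ast=Y_0^\ast\times C$. For each $q\in[k]$, every word of $Y_0^\ast$ has the following property:
\begin{equation}
\label{eq:adjacent}
\text{each $x_{q-1}$ is immediately followed by $x_q$, and each $x_q$ is immediately preceded by $x_{q-1}$.}
\end{equation}

\begin{claim}
\label{cl:intersection}
We have $X^\ast\cap Y^\ast=(X_\cL\cup\widehat K)^\ast$.
\end{claim}

\begin{proof}
The words $s$, and $\alpha_q,\beta_q$ for $q>k$, lie in $Y_0^\ast$. This gives the inclusion $\supseteq$.

Conversely, take a product over $X$ whose value lies in $Y^\ast$, and split it into maximal stretches of linked factors. Each stretch uses only $X_\cK$ or only $X_\cL$. Consider one of the former kind. If it began with $\beta_q$, then by \eqref{eq:adjacent} it would be preceded by a factor ending in $x_{q-1}$, contrary to maximality. So it begins with $\lm$. Similarly it ends with $\rmm$, and hence its value lies in $\widehat K$.
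\end{proof}

Write $M:=X^\ast\cap Y^\ast$. Since $\widehat L\subseteq X_\cL^\ast$, the monoid $M$ is generated by $X_\cL$ and the elements $\widehat u$ with $u\in K\setminus L$. So it is finitely generated if $K\setminus L$ is finite.

For the converse, let $u\in K\setminus L$ and write $\widehat u$ as a product over $X_\cL\cup\widehat K$. Suppose that all the factors lie in $X_\cL$. The letter $\rmm$ occurs only at the end, so every factor but the last ends with some $\alpha_q$. The first component of $\widehat u$ satisfies \eqref{eq:adjacent} for all $q\in[m]$, so all consecutive factors are linked. This gives $u\in L$, a contradiction.

Hence some factor lies in $\widehat K$. It contains both $\lm$ and $\rmm$, and every generator has a non-empty first component, so it is the only factor. Thus $\widehat u$ is not a product of two non-identity elements of $M$, and it belongs to every generating set. If $M$ is finitely generated, $K\setminus L$ must therefore be finite.
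\end{proof}

\begin{thm}
\label{thm:lower}
The FGIP is undecidable for every finitely generated semigroup containing a copy of $\{a,b\}^\ast\times\N_0$. It is \textup{PSPACE}-hard for the free semigroup of rank two.
\end{thm}

\begin{proof}
Let $K$ and $L$ be accepted by real-time automata, and let $z$ be a new letter. Real-time automata for $K':=K(z,0)^\ast$ and $L':=L(z,0)^\ast$ are obtained by adding one final state to each, with edges labelled $(z,0)$ leading to it from itself and from the old final states. Now $K'\setminus L'=(K\setminus L)(z,0)^\ast$, which is finite if and only if $K\subseteq L$. Proposition~\ref{prop:encode} therefore reduces the problem of Theorem~\ref{thm:inclusion} to the FGIP for $\{a,b\}^\ast\times C$ in polynomial time. For $C=\{0\}$ the sets $X$ and $Y$ consist of non-empty words. Finally, an instance of the FGIP for a subsemigroup is also an instance for the ambient semigroup, with the same answer.
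\end{proof}

\section{Free groups and Artin groups}
\label{sec:Groups}

\subsection{Free groups}
Let $F$ be the free group on a finite set $A$. We identify its elements with the reduced words over $\widetilde A:=A\cup A^{-1}$. In this case saturation can be carried out in polynomial time.

\begin{lem}
\label{lem:Benois}
From a cost automaton $\cA$ over $F$ one can construct in polynomial time a cost automaton $\cA'$ over the free monoid $\widetilde A^\ast$, with edges labelled by letters, such that:
\begin{thmenumerate}
\item $\cA'$ accepts exactly the reduced words of the non-identity elements accepted by $\cA$;
\item $\kappa_\cA$ and $\kappa_{\cA'}$ are bounded on the same sets of non-empty reduced words.
\end{thmenumerate}
\end{lem}

\begin{proof}
Subdivide $\cA$ so that its labels lie in $\widetilde A\cup\{1\}$. Add a neutral loop labelled $1$ at each state. Then repeatedly add any missing shortcuts for paths with label sequence $(1,1)$ or $(x,1,x^{-1})$, where $x\in\widetilde A$. At most three edges are added for each ordered pair of states. Finally, add a shortcut for each path with label sequence $(1,x,1)$. The resulting automaton $\cA_1$ is equivalent to $\cA$. Let $\cA_2$ be $\cA_1$ with the edges labelled $1$ deleted, regarded as an automaton over $\widetilde A^\ast$.

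Consider a path of $\cA$ with label $1$ and at least two edges. It is either a product of two shorter paths with label $1$, or a path with label $1$ enclosed between edges labelled $x$ and $x^{-1}$. By induction, every path of $\cA$ with label $1$ has a shortcut in $\cA_1$.

Now let $w=y_1\cdots y_k$ be a non-empty reduced word. A path of $\cA$ with label $w$ factorises as $\pi_1\cdots\pi_k$, where $\pi_j$ is an edge labelled $y_j$ between two possibly empty paths with label $1$. Each $\pi_j$ has a shortcut in $\cA_2$. Therefore
\[
\kappa_{\cA_1}(w)\leq\kappa_{\cA_2}(w)\leq\kappa_\cA(w).
\]
Since $\cA_1$ and $\cA$ are equivalent, we may take for $\cA'$ the product of $\cA_2$ with an automaton for the non-empty reduced words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Hardness follows from Theorem~\ref{thm:lower}. Free semigroups embed in free groups, so it is enough to prove the upper bound for $F$.

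Let $X,Y\subseteq F$ be finite and put $M:=X^\ast\cap Y^\ast$. Apply Lemma~\ref{lem:Benois} to automata for $X^\ast$ and $Y^\ast$, take the product of the results, and add an isolated state that is both initial and final. Over $F$, this automaton accepts $M$. Now apply Lemma~\ref{lem:fg}, followed by Lemma~\ref{lem:Benois}. In polynomial time we have obtained a cost automaton over $\widetilde A^\ast$ whose cost function is bounded on the language it accepts if and only if $M$ is finitely generated. Theorem~\ref{thm:Kirsten} completes the proof.
\end{proof}

\subsection{Artin groups}
Let $V$ be a finite set, with a label $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for each pair of distinct $s,t\in V$. The \emph{Artin group} $G$ and the \emph{Artin monoid} $G^+$ are the group and the monoid with generators $V$ and relations
\[
\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\qquad(m_{st}<\infty).
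\]
We need the following special case of the Crisp--Paris theorem on the subgroup generated by the squares of the generators.

\begin{prop}[\cite{CrispParis}]
\label{prop:CP}
If $m_{st}\neq2$, then $s^2$ and $t^2$ freely generate a free subgroup of $G$. \qed
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Suppose first that every label is $2$ or $\infty$, and that the graph on $V$ formed by the pairs labelled $2$ is a disjoint union of complete graphs. Then $G$ is a free product of free abelian groups, and $G^+$ is a free product of free commutative monoids. So \ref{it:D4} holds, \ref{it:D1} and \ref{it:D2} hold by Theorem~\ref{thmB}, and \ref{it:D3} holds by \cite{Baumslag}.

In every other case there are $s,t\in V$ with $m_{st}\neq2$, and a non-empty positive word $z$ that commutes with $s$ and $t$ in $G^+$. Indeed, if $3\leq m_{st}<\infty$ for some $s,t$, take $z:=(st)^{m_{st}}$. The defining relation gives $z=(ts)^{m_{st}}$, whence $zs=sz$ and $zt=tz$. If there is no such pair, there are distinct $r,s,t\in V$ with $m_{rs}=m_{rt}=2$ and $m_{st}=\infty$, and we take $z:=r$.

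Let $H\cong F_2$ be the subgroup of $G$ generated by $s^2$ and $t^2$. A power of $z$ lying in $H$ is central in $H$, and so is trivial. The homomorphism $G\to\Z$ sending every generator to $1$ shows that $z$ has infinite order. Hence $s^2,t^2,z$ generate a copy of $F_2\times\Z$ in $G$. The same three words define a homomorphism $\{a,b\}^\ast\times\N_0\to G^+$. It is injective, because its composite with $G^+\to G$ is.

Now \ref{it:D1} and \ref{it:D2} fail by Theorem~\ref{thm:lower}. Condition \ref{it:D3} fails by \cite{Moldavanskii}, and so \ref{it:D4} fails by \cite{Baumslag}.
\end{proof}

\section{Remarks and open problems}
\label{sec:Remarks}

By \ref{T1}, Theorem~\ref{thmB} applies equally to the intersection of any finite number of finitely generated subsemigroups.

For commutative semigroups the algorithm is uniform in a finite presentation. The only non-uniform ingredient of Proposition~\ref{prop:comm} is a formula for $\theta$. To find one, compute a finite complete rewriting system on $\N_0^d$ \cite{BL}; its set of normal forms is definable. Then search for a formula defining a congruence that contains the defining relations and separates the normal forms. These conditions are decidable and characterise $\theta$, and the search terminates by Theorem~\ref{thm:congruence}.

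Tameness also decides the \emph{finite power property} for a rational set $K$, that is, whether $K^\ast=(K\cup\{1\})^n$ for some $n$. Apply the construction of Lemma~\ref{lem:fg} to an automaton for $K$, but make the edges leaving $o$ increments and all other edges neutral. The cost of $u$ is then the least $n$ with $u\in K^n$. So the result of \cite{dAS} extends from free groups to all of $\fC$.

In \cite[Question 8.2]{CMR} the authors ask for a bound on the rank of a finitely generated intersection in terms of the ranks of the two subsemigroups. No such bound exists in a semigroup containing $\N$. Indeed, $\langle m+1,2m+1\rangle\cap\langle m\rangle$ is generated by the $m+1$ numbers $m(m+1)+jm$ with $0\leq j\leq m$. None of them is redundant, since the largest is less than twice the smallest.

Our method does not recover Theorem~\ref{thm:CMR}. The monogenic free inverse monoid is not tame, as its rational subsets are not closed under intersection \cite[Section 8]{CMR}. This suggests looking at other examples that lie outside $\fC$ but do not contain $\{a,b\}^\ast\times\N_0$.

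\begin{question}
Is the FGIP decidable for the integer Heisenberg group, or for the Baumslag--Solitar group $\langle a,t\mid tat^{-1}=a^2\rangle$?
\end{question}

\begin{question}
What is the complexity of the FGIP for commutative semigroups, and for $\Z^2\ast\Z$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH} IJ.~J. Aalbersberg and H.~J. Hoogeboom. Characterizations of the decidability of some problems for regular trace languages. \emph{Math. Systems Theory}, 22:1--19, 1989.

\bibitem{Bala} S.~Bala. Regular language matching and other decidable cases of the satisfiability problem for constraints between regular open terms. In \emph{STACS 2004}, LNCS 2996, pages 596--607. Springer, 2004.

\bibitem{BL} A.~M. Ballantyne and D.~S. Lankford. New decision algorithms for finitely presented commutative semigroups. \emph{Comput. Math. Appl.}, 7:159--165, 1981.

\bibitem{Baumslag} B.~Baumslag. Intersections of finitely generated subgroups in free products. \emph{J. London Math. Soc.}, 41:673--679, 1966.

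\bibitem{Benois} M.~Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris S\'er. A}, 269:1188--1190, 1969.

\bibitem{BGW} T.~Bogart, J.~Goodrick and K.~Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. \emph{Discrete Anal.}, Paper No.~4, 2017.

\bibitem{Bojanczyk} M.~Boja\'nczyk. Star height via games. In \emph{LICS 2015}. Extended version: arXiv:1708.03603.

\bibitem{CMR} J.~W. Cho, C.~Miller and N.~Ru\v{s}kuc. Howson property and finitely generated intersection problem for monogenic inverse semigroups. arXiv:2607.19163, 2026.

\bibitem{CrispParis} J.~Crisp and L.~Paris. The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group. \emph{Invent. Math.}, 145:19--36, 2001.

\bibitem{dAS} F.~d'Alessandro and J.~Sakarovitch. The finite power property in free groups. \emph{Theoret. Comput. Sci.}, 293:55--82, 2003.

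\bibitem{DelgadoVentura} J.~Delgado and E.~Ventura. Algorithmic problems for free-abelian times free groups. \emph{J. Algebra}, 391:256--283, 2013.

\bibitem{ES} S.~Eilenberg and M.~P. Sch\"utzenberger. Rational sets in commutative monoids. \emph{J. Algebra}, 13:173--191, 1969.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16:285--296, 1966.

\bibitem{Grunschlag} Z.~Grunschlag. \emph{Algorithms in geometric group theory}. PhD thesis, University of California, Berkeley, 1999.

\bibitem{Hashiguchi} K.~Hashiguchi. Limitedness theorem on finite automata with distance functions. \emph{J. Comput. System Sci.}, 24:233--244, 1982.

\bibitem{Howson} A.~G. Howson. On the intersection of finitely generated free groups. \emph{J. London Math. Soc.}, 29:428--434, 1954.

\bibitem{Ibarra} O.~H. Ibarra. The unsolvability of the equivalence problem for $\varepsilon$-free NGSM's with unary input (output) alphabet and applications. \emph{SIAM J. Comput.}, 7:524--532, 1978.

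\bibitem{Kirsten04} D.~Kirsten. Desert automata and the finite substitution problem. In \emph{STACS 2004}, LNCS 2996, pages 305--316. Springer, 2004.

\bibitem{Kirsten05} D.~Kirsten. Distance desert automata and the star height problem. \emph{RAIRO Theor. Inform. Appl.}, 39:455--509, 2005.

\bibitem{Kunc} M.~Kunc. Algebraic characterization of the finite power property. In \emph{ICALP 2006}, LNCS 4051, pages 120--131. Springer, 2006.

\bibitem{LohreySenizergues} M.~Lohrey and G.~S\'enizergues. Rational subsets in HNN-extensions and amalgamated products. \emph{Internat. J. Algebra Comput.}, 18:111--163, 2008.

\bibitem{LohreySteinberg} M.~Lohrey and B.~Steinberg. The submonoid and rational subset membership problems for graph groups. \emph{J. Algebra}, 320:728--755, 2008.

\bibitem{MS} A.~Mansutti and M.~R. Starchak. One-parametric Presburger arithmetic has quantifier elimination. In \emph{MFCS 2025}. arXiv:2506.23730.

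\bibitem{MeyerStockmeyer} A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{13th Annual Symposium on Switching and Automata Theory}, pages 125--129. IEEE, 1972.

\bibitem{Moldavanskii} D.~I. Moldavanski\u{\i}. The intersection of finitely generated subgroups. \emph{Sibirsk. Mat. Zh.}, 9:1422--1426, 1968.

\bibitem{Sakarovitch} J.~Sakarovitch. The ``last'' decision problem for rational trace languages. In \emph{LATIN '92}, LNCS 583, pages 460--473. Springer, 1992.

\end{thebibliography}

\end{document}
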